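\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\itlog}{itlog}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title[Chains of Partitions]{Chains of Partitions, and a Short Proof of the
Shadrin--Zvonkine Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of Aschenbrenner's theorem, conjectured by Shadrin
and Zvonkine, on the logarithm of a change of variables from the theory of
Hurwitz numbers. It consists in counting chains of set partitions and reading
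off the linear term of the resulting polynomial.
\end{abstract}

\maketitle

\noindent
The rational numbers $c_1,c_2,c_3,\dots$ considered here begin with
\begin{equation}\label{eq:S}\tag{S}
0,\ 1,\ -\tfrac12,\ \tfrac12,\ -\tfrac23,\ \tfrac{11}{12},\ -\tfrac34,\
-\tfrac{11}{6},\ \tfrac{29}{4},\ \tfrac{493}{12},\ -\tfrac{2711}{6},\
-\tfrac{12406}{15},\ \tfrac{2636317}{60},\ \dots
\end{equation}
Shadrin and Zvonkine \cite{SZ} met them while computing the logarithm of an
operator related to Hurwitz numbers, and conjectured that the coefficients of
this logarithm are the products $c_{k+1}\binom{n+k+1}{k+1}$. Aschenbrenner
\cite{A} proved this, and expressed the $c_n$ through the Stirling numbers
$\stir{j}{i}$, which count the partitions of a $j$-element set into $i$ blocks.
With the abbreviation
$$N_k(n):=\sum_{1<n_1<\cdots<n_k=n}
\stir{n_2}{n_1}\stir{n_3}{n_2}\cdots\stir{n_k}{n_{k-1}}\qquad(k\geq1),$$
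his formula reads
\begin{equation}\label{eq:F}\tag{F}
c_n=\sum_{1\leq k<n}\frac{(-1)^{k+1}}{k}\,N_k(n)\qquad(n\geq1).
\end{equation}
He also obtained the convolution identity
\begin{equation}\label{eq:C}\tag{C}
c_{n+1}=\sum_{1\leq k<n}\frac{(-1)^{k}}{k+1}\,N_k(n)\qquad(n\geq2),
\end{equation}
and identified $\sum_n c_nz^n/n!$ as the \emph{iterative logarithm} of $e^z-1$.

The proof in \cite{A} rests on a description of the Lie algebra of the group of
iteration matrices, extending work of Schippers \cite{Sch}. The shortest proof
known to us is that of Manetti and Ricciardi \cite[Remark~4.2]{MR}, who recast
Aschenbrenner's argument in terms of formal vector fields. They move the problem
to a power series ring in one variable by a formal Borel transform, and then
appeal to two facts: $e^z-1$ has an iterative logarithm, and the exponential of
the corresponding derivation is a ring automorphism. For \eqref{eq:F} they refer
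to \cite{A}. (Another derivation of \eqref{eq:F} from the iterative logarithm is
in \cite[Example~13]{Bea}.)

We show that the transform, the vector fields and the iterative logarithm can
all be dispensed with. The conjecture is the linear term of one counting
identity, and its binomial coefficient is the number of partitions of an
$(n+k+1)$-element set into $n+1$ blocks \emph{all but one of which are
singletons.} Section~\ref{sec:conj} states the conjecture and puts it into matrix
form, as in \cite{A}. The count is carried out in Section~\ref{sec:chains}, and
the conjecture and \eqref{eq:F} are deduced at the start of
Section~\ref{sec:log}. The remainder of that section is not needed for this. It
obtains \eqref{eq:C} from a second count, and recovers the results of \cite{A} on
the generating function of $(c_n)$ and on the Lie algebra just mentioned. (We do
not revisit the results of \cite{A} on differential transcendence.)

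The ingredients are classical. The entries of the powers of the Stirling matrix
go back to Bell \cite{Bell} and are known to count iterated partitions \cite{SK}.
Lemma~\ref{lem:chains} is an instance of the multiplicativity of zeta polynomials
\cite[Section~3.12]{St}, and belongs to the theory of multiplicative functions on
partition lattices \cite{DRS}. The device of treating the exponent of a matrix
power as a polynomial variable is used by Jabotinsky \cite{J}, and Knuth
\cite{K} observes that identities like the one in Lemma~\ref{lem:chains} thereby
extend to all exponents. Passing to linear terms is the counting counterpart of a
standard argument that the logarithm of a unipotent automorphism is a derivation.
Our contribution is only the resulting direct proof of the conjecture and
of~\eqref{eq:C}, which we have not seen elsewhere.

\subsubsection*{Notations and conventions}
Throughout, $\N=\{0,1,2,\dots\}$. We write $\Pi_j$ for the set of partitions of
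$\{1,\dots,j\}$, and $\Pi_{ij}$ for the subset of those with $i$ blocks. Matrices
are upper triangular, with rows and columns indexed by $1,2,\dots$. The $(i,j)$
entry of a product of such matrices depends only on their upper left $j\times j$
corners, so all exponentials and logarithms of matrices below are entrywise
finite sums, subject to the usual rules.

\section{The Conjecture in Matrix Form}\label{sec:conj}

\noindent
We follow the formulation in \cite[Section~1]{A}, where two misprints in
\cite{SZ} are corrected. For $d,j\in\N$ define $a_{d,j}\in\Q$ by the expansion
\begin{equation}\label{eq:a}
\sum_{b=1}^{d+1}\binom{d}{b-1}\frac{(-1)^{d-b+1}}{d!}\cdot\frac1{1-b\psi}
=\sum_{j\geq0}a_{d,j}\,\psi^j .
\end{equation}
On the ring $\Q[z][[t_0,t_1,\dots]]$, with $\partial_n=\partial/\partial t_n$,
consider the operator
$$\mathbf L=1+\sum_{r\geq1}\frac1{r!}
\sum_{\substack{n_1,\dots,n_r\geq0\\ k_1,\dots,k_r>0}}
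\Bigl(\prod_{s=1}^r a_{n_s,n_s+k_s}\,z^{k_s}\,t_{n_s+k_s}\Bigr)
\partial_{n_1}\cdots\partial_{n_r}.$$
The conjecture \cite[Conjecture~A.9]{SZ} concerns the rational numbers
$\alpha_{n,n+k}$ introduced in \cite[Proposition~A.8]{SZ} by the equation
\begin{equation}\label{eq:L}
\mathbf L=\exp(\mathbf l),\qquad\text{where }
\mathbf l=\sum_{n\geq0,\ k>0}\alpha_{n,n+k}\,z^k\,t_{n+k}\,\partial_n.
\end{equation}

\begin{conjecture}
There is a sequence $(c_n)_{n\geq1}$ in $\Q$, beginning as in \eqref{eq:S}, such
that
\begin{equation}\label{eq:conj}
\alpha_{n,n+k}=c_{k+1}\binom{n+k+1}{k+1}\qquad(n\geq0,\ k>0).
\end{equation}
\end{conjecture}

Let $S$ be the matrix with entries $S_{ij}=\stir{j}{i}$, and let $A$ be the
strictly upper triangular matrix with $A_{ij}=\alpha_{i-1,j-1}$ for $i<j$.

\begin{lemma}\label{lem:exp}
$S=\exp(A)$.
\end{lemma}

\begin{proof}
By \eqref{eq:a} we have $d!\,a_{d,j}=\sum_b(-1)^{d-b+1}\binom{d}{b-1}b^j$. By
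inclusion-exclusion, this is the number of surjections
$\{0,\dots,j\}\to\{0,\dots,d\}$ sending $0$ to $0$. Each partition of
$\{0,\dots,j\}$ into $d+1$ blocks is the set of fibers of exactly $d!$ of them,
so $a_{d,j}=S_{d+1,j+1}$. The terms of $\mathbf L$ with $r\geq2$ annihilate
$t_{i-1}$, hence
$$\mathbf L(t_{i-1})=\sum_{j\geq i}S_{ij}\,z^{j-i}\,t_{j-1},\qquad\text{while}
\qquad \mathbf l^r(t_{i-1})=\sum_{j\geq i}(A^r)_{ij}\,z^{j-i}\,t_{j-1}$$
for all $r\in\N$. Now apply both sides of \eqref{eq:L} to $t_{i-1}$.
\end{proof}

\section{Chains of Partitions}\label{sec:chains}

\noindent
Let $m\in\N$. An {\bf $m$-chain} on a non-empty finite set $X$ is a sequence
$\pi_0,\dots,\pi_m$ of partitions of $X$ such that $\pi_0$ consists of singletons
and each $\pi_{s+1}$ is coarser than or equal to $\pi_s$. We call it
{\bf complete} if $\pi_m=\{X\}$.

\begin{lemma}\label{lem:chains}
There are $(S^m)_{1n}$ complete $m$-chains on an $n$-element set, and
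$$(S^m)_{ij}=\sum_{\pi\in\Pi_{ij}}\ \prod_{B\in\pi}(S^m)_{1,|B|}
\qquad(i,j\geq1).$$
\end{lemma}

\begin{proof}
To coarsen a partition is to partition its set of blocks, so a partition with
$k$ blocks has $S_{ik}$ coarsenings with $i$ blocks. By induction on $m$, the
entry $(S^m)_{ij}$ therefore counts the $m$-chains on $\{1,\dots,j\}$ whose last
term has $i$ blocks. The case $i=1$ is the first claim. The second follows, since
an $m$-chain with last term $\pi$ amounts to a complete $m$-chain on each block
of $\pi$.
\end{proof}

\section{The Logarithm of the Stirling Matrix}\label{sec:log}

\noindent
From now on $c_n:=A_{1n}$, and $x$ is an indeterminate. The entries of
$\exp(xA)=1+xA+\cdots$ are polynomials in $x$. Those in the first row,
$p_n:=\exp(xA)_{1n}$, satisfy
\begin{equation}\label{eq:p}
p_1=1,\qquad p_n\equiv c_nx\pmod{x^2}\quad\text{for }n\geq2.
\end{equation}

\subsection*{Proof of the conjecture}
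The following is the main result of \cite{A}.

\begin{theorem}[Aschenbrenner]\label{thm:main}
The numbers $c_n$ satisfy \eqref{eq:conj} and \eqref{eq:F}.
\end{theorem}

\begin{proof}
Let $i<j$. For every $m\in\N$ we have $\exp(mA)=S^m$, so by
Lemma~\ref{lem:chains} the equation
\begin{equation}\label{eq:key}
\exp(xA)_{ij}=\sum_{\pi\in\Pi_{ij}}\ \prod_{B\in\pi}p_{|B|}
\end{equation}
holds at $x=0,1,2,\dots$, and hence in $\Q[x]$. Compare the coefficients of $x$.
On the left we get $A_{ij}$. On the right, by \eqref{eq:p}, a partition with two
or more non-singleton blocks contributes nothing. Every other $\pi\in\Pi_{ij}$
consists of one block of size $j-i+1$ and $i-1$ singletons. There are
$\binom{j}{j-i+1}$ of these, and each contributes $c_{j-i+1}$. Thus
\begin{equation}\label{eq:A}
A_{ij}=c_{j-i+1}\binom{j}{j-i+1},
\end{equation}
which for $i=n+1$, $j=n+k+1$ is \eqref{eq:conj}.

Since $S-1$ is strictly triangular and the first row of $S$ consists of ones,
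$((S-1)^k)_{1n}=N_k(n)$ for $k\geq1$. So \eqref{eq:F} is the $(1,n)$ entry of the
equation $A=\log(S)=\sum_{k\geq1}\frac{(-1)^{k+1}}{k}(S-1)^k$.
\end{proof}

\begin{example}
We have $p_2=x$ and $p_3=\frac32x^2-\frac12x$. Among the seven partitions in
$\Pi_{24}$, four have block sizes $3,1$ and three have block sizes $2,2$. Hence
$\exp(xA)_{24}=4p_3+3p_2^2$. Only the first summand has a linear term, and
$\alpha_{1,3}=4c_3=-2$.
\end{example}

\begin{remark}
The values in \eqref{eq:S} can be found from \eqref{eq:F}, or faster as follows.
By \eqref{eq:A}, the $(1,n)$ entry of $AS=SA$ says that
$$\sum_{k=2}^{n-1}\left(\stir{n}{k}-\binom nk\right)c_k=0.$$
Starting from $c_1=0$, $c_2=1$ and solving for $c_{n-1}$ with $n=4,\dots,14$, one
obtains the terms listed.
\end{remark}

\subsection*{Proof of the convolution identity}
Put $N_0(1):=1$ and $N_0(b):=0$ for $b>1$, so that $N_k(b)=((S-1)^k)_{1b}$ for all
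$k\in\N$. The binomial theorem gives $p_b(s)=(S^s)_{1b}=\sum_k\binom skN_k(b)$ for
$s\in\N$. Consequently the polynomial
$$q_b:=\sum_{0\leq k<b}\binom{x}{k+1}N_k(b),$$
which is divisible by $x$, satisfies $q_b(m)=\sum_{0\leq s<m}p_b(s)$ for all
$m\in\N$.

\begin{prop}\label{prop:C}
For $n\geq1$ we have $p_{n+1}=\sum_{\pi\in\Pi_n}\prod_{B\in\pi}q_{|B|}$.
\end{prop}

\begin{proof}
It suffices to check this at each $x=m\in\N$. Let $\pi_0,\dots,\pi_m$ be a
complete $m$-chain on $\{0,1,\dots,n\}$. Say that $B$ is \emph{absorbed at time
$s$} if $B$ is a block of $\pi_s$ not containing $0$, but is a subset of the block
of $0$ in $\pi_{s+1}$. The absorbed sets form a partition $\pi\in\Pi_n$. Each
$B\in\pi$ comes with its time $s<m$ and with a complete $s$-chain on $B$, the
restriction of $\pi_0,\dots,\pi_s$. Conversely, any choice of these data arises
from exactly one complete $m$-chain: each $B$ follows its own chain up to its time
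$s$, and lies in the block of $0$ afterwards. Given $\pi$, there are
$\sum_{s<m}p_{|B|}(s)=q_{|B|}(m)$ choices for each block $B$.
\end{proof}

In Proposition~\ref{prop:C}, every partition with more than one block contributes
a multiple of $x^2$. So $c_{n+1}$ is the coefficient of $x$ in $q_n$. As the
coefficient of $x$ in $\binom{x}{k+1}$ is $(-1)^k/(k+1)$, this proves
\eqref{eq:C}.

\subsection*{The iterative logarithm of $e^z-1$}
Let $f=e^z-1$ and $F_x:=\sum_{n\geq1}p_n(x)z^n/n!$. Then $F_0=z$, and the familiar
expansion $f^i/i!=\sum_jS_{ij}z^j/j!$ gives
$$F_m\circ f=\sum_{i,j}(S^m)_{1i}\,S_{ij}\,\frac{z^j}{j!}=F_{m+1}\qquad(m\in\N).$$
Thus $F_x$ is the unique series in $\Q[x][[z]]$ which at each $x=m\in\N$
specializes to the $m$th iterate of $f$. The iterative logarithm of $f$ is the
derivative of that series with respect to $x$ at $x=0$. By \eqref{eq:p},
$$\itlog(e^z-1)=\sum_{n\geq1}c_n\frac{z^n}{n!}.$$

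\subsection*{Other iteration matrices}
The argument for Theorem~\ref{thm:main} also yields the general result
\cite[Theorem~4.3]{A} from which the conjecture was first derived. Let $K$ be a
commutative $\Q$-algebra. The {\bf iteration matrix} $[f]$ of
$f=\sum_{n\geq1}f_nz^n/n!\in K[[z]]$ is defined by
\begin{equation}\label{eq:it}
\frac{f^i}{i!}=\sum_j\,[f]_{ij}\frac{z^j}{j!}.
\end{equation}
For $h=\sum_{n\geq2}h_nz^n/n!\in K[[z]]$, let $\langle h\rangle$ be the strictly
upper triangular matrix with $\langle h\rangle_{ij}=h_{j-i+1}\binom{j}{j-i+1}$ for
$i<j$. (The matrices in \cite{A} have an additional trivial row and column, and
the other normalizations allowed there differ from this one by conjugation with a
diagonal matrix.)

\begin{prop}
For each $r\geq2$, the equation $\log\,[f]=\langle h\rangle$ defines a bijection
$f\mapsto h$ from $z+z^rK[[z]]$ onto $z^rK[[z]]$.
\end{prop}

\begin{proof}
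Multiplying out the left side of \eqref{eq:it} gives
$[f]_{ij}=\sum_{\pi\in\Pi_{ij}}\prod_{B\in\pi}f_{|B|}$. Substituting
$g\in zK[[z]]$ for $z$ in \eqref{eq:it} gives $[f\circ g]=[f][g]$. So each power
of $[f]$ is an iteration matrix, and the identity in Lemma~\ref{lem:chains} holds
with $[f]$ in place of $S$.

Now suppose $f_1=1$. A polynomial in $K[x]$ that vanishes on $\N$ is zero, since
the relevant Vandermonde matrices are invertible over $\Q$. Hence the proof of
\eqref{eq:A} applies, and shows that $\log\,[f]=\langle h\rangle$ with
$h_n:=(\log\,[f])_{1n}$. For $i<j$, the entry $[f]_{ij}$ is a polynomial without
constant term in $f_2,\dots,f_{j-i+1}$. The logarithmic series therefore gives
$$h_n=f_n+P_n(f_2,\dots,f_{n-1})\qquad(n\geq2),$$
where $P_n$ is a polynomial over $\Q$, independent of $f$ and without constant
term. This triangular system has a unique solution $f$ for each $h$, and
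$f_2,\dots,f_{r-1}$ all vanish if and only if $h_2,\dots,h_{r-1}$ do.
\end{proof}

\end{document}
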